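# An elementary proof that the random graph process is globally synchronizing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Mizgerd and Sawhney proved that, with high probability, the random graph process is globally synchronizing for the Kuramoto model at every time from the moment it becomes connected. Their proof and the later proof of McRae both rely on eigenvalue estimates for sparse random matrices. We give a short proof that uses no such estimates and no bounds on degrees. It consists of a combinatorial criterion for synchronization and two union bounds.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, and let $d_v$ be the degree of $v$. The homogeneous Kuramoto model on $G$ is the system
$$\dot\theta_v=\sum_{u\sim v}\sin(\theta_u-\theta_v),\qquad \theta\in(\mathbb R/2\pi\mathbb Z)^V .$$
The graph is *globally synchronizing* if, for almost every initial state, the solution converges to a state in which all phases are equal.

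The random graph process $(G(n,m))_{0\le m\le\binom n2}$ starts from the empty graph and adds one uniformly random missing edge at each step. Let $\tau$ be the least $m$ for which $G(n,m)$ is connected. "With high probability" (whp) means with probability tending to $1$ as $n\to\infty$.

**Theorem 1** (Jain, Mizgerd and Sawhney [6])**.** *With high probability, $G(n,m)$ is globally synchronizing for all $m\ge\tau$ simultaneously.*

### Previous work

Ling, Xu and Bandeira [8] proved that $G(n,p)$ is whp globally synchronizing for $p\gg n^{-1/3}\log n$. Kassabov, Strogatz and Townsend [7] improved this to $p\gg(\log n)^2/n$. Abdalla, Bandeira, Kassabov, Souza, Strogatz and Townsend [1] reached $p\ge(1+\delta)(\log n)/n$ for any fixed $\delta>0$, and conjectured Theorem 1. We know of two proofs of that theorem.

* The original proof [6] imports a spectral norm bound for the adjacency matrix and separates out the vertices of low degree. It then runs a two-stage version of the iterative "amplification" argument of [1]. Later times in the process are handled by the main theorem of [1].
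* McRae [9], extending work of Rakoto Endor and Waldspurger [11], proved that a connected graph is globally synchronizing if its normalized Laplacian satisfies $\lambda_n<2\lambda_2$. Theorem 1 then follows from the spectral gap theorem of Hoffman, Kahle and Paquette [5]. This is the simplest earlier proof we know, but most of the work lies in [5]. That paper uses the Kahn–Szemerédi method, a structure theorem for low-degree vertices, a transfer from the adjacency matrix to the normalized Laplacian, and an extension to the process.

### What is new

The contribution of this paper is the proof. Proposition 2 gives a new, non-spectral criterion for synchronization. Its key point is that, in a stable state, the function $f=1-2\cos\theta$ satisfies the linear inequality
$$\sum_{u\sim v}f_u\ge \tfrac13 d_vf_v\qquad\text{wherever } f_v>0 .$$
Summing this inequality shows that the set $\{f>0\}$ is small. Summing it with weights $f_v$ shows that the set is empty. These two sums replace both amplification and the condition number theorem.

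Each hypothesis of the criterion is checked for the whole process by one union bound, and low-degree vertices need no separate treatment. The entire proof is in Sections 2 and 3. Section 4, which is not needed for Theorem 1, shows that the criterion also contains the deterministic theorem of [6].

### Standard facts used

The model is the gradient flow of the energy $\sum_{uv\in E}(1-\cos(\theta_u-\theta_v))$. Call a state $\theta$ *stable* if the gradient vanishes and the Hessian is positive semidefinite there, that is,
$$\sum_{u\sim v}\sin(\theta_u-\theta_v)=0\quad\text{for all } v\in V, \tag{1}$$
$$\sum_{uv\in E}\cos(\theta_u-\theta_v)\,(h_u-h_v)^2\ge0\quad\text{for all } h\in\mathbb R^V. \tag{2}$$
Apart from the inequalities of Markov and Chebyshev, we use only two outside facts. The first is also the starting point of both earlier proofs.

**Fact A.** *If every stable state is constant, then $G$ is globally synchronizing.* Indeed, every trajectory of an analytic gradient flow on a compact manifold converges, by Łojasiewicz's theorem. The initial states that converge to a critical point violating (2) form a null set. See [1, §1] and [2, Lemma A.1].

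**Fact B** (Hoeffding [4])**.** *Sample $m$ terms uniformly without replacement from a finite list of numbers in $[-1,1]$. For $a>0$, the sample mean differs from the mean of the list by at least $a$ with probability at most $2e^{-ma^2/2}$.*

## 2. A criterion for synchronization

For $x\in\mathbb R^V$ and a function $F$ on ordered pairs of vertices, write
$$\bar x=\frac1n\sum_v x_v,\qquad \langle F(u,v)\rangle=\frac1{2|E|}\sum_v\sum_{u\sim v}F(u,v).$$
Call $G$ *$\varepsilon$-uniform* if it has at least one edge and
$$\big|\langle x_uy_v\rangle-\bar x\,\bar y\big|\le\varepsilon\quad\text{for all } x,y\in[-1,1]^V. \tag{3}$$
Call a nonempty set $T\subseteq V$ a *cluster* if every $v\in T$ has more than $d_v/40$ neighbours in $T$.

**Proposition 2.** *Let $0<\varepsilon\le1/60$. Suppose that $G$ is $\varepsilon$-uniform and has no cluster of size at most $9\varepsilon n$. Then in every stable state, all non-isolated vertices have the same phase.*

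*Proof.* Let $\theta$ be stable. Rotate all phases so that $\rho=\frac1n\sum_ve^{i\theta_v}$ is real and nonnegative. Put
$$f_v=1-2\cos\theta_v\in[-1,3],\qquad S=\{v: f_v>0\}.$$

**Step 1: $\rho\ge2/3$.** Adding (2) for $h=\cos\theta$ and for $h=\sin\theta$ gives $\langle\cos(\theta_u-\theta_v)\rangle\ge\langle\cos^2(\theta_u-\theta_v)\rangle$. Equivalently,
$$2\langle\cos(\theta_u-\theta_v)\rangle\ge1+\langle\cos(2\theta_u-2\theta_v)\rangle .$$
Expand both sides using $\cos(a-b)=\cos a\cos b+\sin a\sin b$, and apply (3) to each product. The left side is at most $2\rho^2+4\varepsilon$, and the right side is at least $1-2\varepsilon$. Hence $\rho^2\ge\frac12-3\varepsilon>\frac49$.

**Step 2: the linear inequality.** By (1), the number $r_v=\sum_{u\sim v}e^{i(\theta_u-\theta_v)}$ is real. It is at most $d_v$, and it is nonnegative by (2) with $h$ the indicator of $v$. Taking real parts in $\sum_{u\sim v}e^{i\theta_u}=r_ve^{i\theta_v}$ gives
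$$\sum_{u\sim v}f_u=d_v-2r_v\cos\theta_v .$$
Since $0\le r_v\le d_v$, the right side lies between $d_v$ and $d_vf_v$. For $v\in S$ we have $0<f_v\le3$, so
$$\sum_{u\sim v}f_u\ge\tfrac13d_vf_v\qquad(v\in S). \tag{4}$$

**Step 3: $S$ is small.** Sum (4) over $v\in S$, and apply (3) to $f/3$ and $\mathbf 1_S$. Since $\bar f=1-2\rho\le-\frac13$, we get
$$0\le\langle f_u\mathbf 1_S(v)\rangle\le-\frac{|S|}{3n}+3\varepsilon .$$
Thus $|S|\le9\varepsilon n$.

**Step 4: $S$ contains only isolated vertices.** By Step 3, no subset of $S$ is a cluster. We can therefore delete the vertices of $S$ one at a time, always choosing a vertex $v$ with at most $d_v/40$ neighbours in what remains of $S$. In this order, each $v\in S$ has at most $d_v/40$ later neighbours and at most $d_v$ earlier ones. For an edge $uv$ inside $S$, with $v$ earlier than $u$, we use the bound
$$2f_uf_v\le 6f_v^2+\tfrac16f_u^2 .$$
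Multiply (4) by $f_v$ and sum over $v\in S$. The terms with $u\notin S$ are nonpositive, so
$$\frac13\sum_{v\in S}d_vf_v^2\;\le\sum_{uv\in E(G[S])}2f_uf_v\;\le\;\Big(\frac6{40}+\frac16\Big)\sum_{v\in S}d_vf_v^2 .$$
Since $\frac6{40}+\frac16=\frac{19}{60}<\frac13$, every $v\in S$ has $d_v=0$.

**Step 5: conclusion.** By Step 4, the phases of all non-isolated vertices lie in $[-\pi/3,\pi/3]$. If such a vertex $v$ has the largest phase in its component, then every term in (1) is nonpositive, so all neighbours of $v$ have the same phase as $v$. Hence $\theta$ is constant on each component. This finishes the proof when $G$ is connected.

In general, only one component can contain an edge. Otherwise, the state equal to $\pi$ on one such component and $0$ elsewhere would be stable. But we have shown that in any stable state the phases of the non-isolated vertices lie in an arc of length $2\pi/3$. ∎

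*Sources of the ideas.* The test vectors of Step 1 come from [8, 7]. The fact that $r_v\ge0$ and the half-circle argument of Step 5 are standard; see [1, §2]. Clusters are a variant of Morris's cohesive sets [10]. The ordering in Step 4 is the usual device for bounding the spectral radius of a degenerate graph, as in Hayes [3].

## 3. Proof of Theorem 1

Throughout this section $n$ is large, and
$$\varepsilon=(\log n)^{-1/3},\qquad s=9\varepsilon n,\qquad p_0=\frac{3\log n}{4n}.$$
Give the pairs of vertices independent uniform labels in $[0,1]$, and let $G_p$ be the graph of pairs with label at most $p$. Adding the pairs in increasing order of label produces the process $G(n,m)$.

**Lemma 3.** *Whp, $G(n,m)$ is $\varepsilon$-uniform for all $m\ge\frac13n\log n$.*

*Proof.* By bilinearity it suffices to check (3) for $x,y\in\{-1,1\}^V$. Fix $x$, $y$ and $m$. Then $\langle x_uy_v\rangle$ is the mean of $m$ terms sampled without replacement from the $\binom n2$ numbers $\frac12(x_uy_v+x_vy_u)$. The mean of this list is $\frac1{n(n-1)}\sum_{u\ne v}x_uy_v$, which is within $2/n\le\varepsilon/2$ of $\bar x\bar y$. By Fact B, (3) fails with probability at most $2e^{-\varepsilon^2m/8}$. Summing over $x$, $y$ and $m$ gives at most
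$$2n^2\,4^n\exp\big(-n(\log n)^{1/3}/24\big)=o(1).\qquad∎$$

**Lemma 4.** *Whp, no $G_q$ with $q\in[p_0,1]$ has a cluster of size at most $s$.*

*Proof.* Cover $[p_0,1]$ by $O(\log n)$ intervals $[p,2p]$ with $p_0\le p\le1$. Fix one of them, and fix a set $T$ of size $t$, where $1\le t\le s$. Let $X$ be the number of edges of $G_{2p}$ inside $T$. Let $Y$ be the number of edges of $G_p$ between $T$ and $V\setminus T$. These are independent binomial variables, with
$$\mathbb EX\le pt^2,\qquad \mathbb EY=pt(n-t).$$

Suppose that $T$ is a cluster of $G_q$ for some $q\in[p,2p]$. Then each vertex of $T$ has a neighbour in $T$, so $X\ge t/2$. Also, with degrees taken in $G_q$, we have $Y\le\sum_{v\in T}d_v\le40\cdot2X$. Setting $r=s/t\ge1$, we conclude that
$$r^{X-t/2}\,10^{\,80X-Y}\ge1 .$$

A binomial variable $Z$ satisfies $\mathbb Ea^Z\le e^{(a-1)\mathbb EZ}$ for every $a>0$. By Markov's inequality, the last event therefore has probability at most
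$$r^{-t/2}\exp\big(10^{80}rpt^2-0.9\,pt(n-t)\big)\le r^{-t/2}e^{-0.8\,pnt}\le r^{-t/2}n^{-0.6t}.$$
The first inequality holds because $t\le rt=s=o(n)$, and the second because $p\ge p_0$.

Finally, $\binom nt r^{-t/2}\le(en/t)^t(t/s)^{t/2}\le(en/\sqrt s)^t$. Summing over all sets $T$ and all intervals gives at most
$$O(\log n)\sum_{t\ge1}\Big(\frac{e\,n^{0.4}}{\sqrt s}\Big)^t=n^{-0.1+o(1)}.\qquad∎$$

*Proof of Theorem 1.* The number of edges of $G_{p_0}$ is binomial with mean $(\frac38+o(1))n\log n$, so whp it is at least $\frac13n\log n$.

It is classical that $G_{p_0}$ is whp disconnected. Indeed, the number $I$ of its isolated vertices has mean $\mu=n(1-p_0)^{n-1}\to\infty$, and $\mathbb E[I(I-1)]\le\mu^2/(1-p_0)$. So $\operatorname{Var}I=o(\mu^2)$, and whp $I>0$.

Hence, whp, every $G(n,m)$ with $m\ge\tau$ has at least $\frac13n\log n$ edges and equals $G_q$ for some $q\in[p_0,1]$. By Lemmas 3 and 4, whp all these connected graphs satisfy the hypotheses of Proposition 2. Their stable states are therefore constant, and Fact A completes the proof. ∎

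## 4. Complements

### Defective expanders

Jain, Mizgerd and Sawhney deduce Theorem 1 from a deterministic theorem on expanders with a set $B$ of defective vertices (Theorem 1.6 in the arXiv version of [6]). Proposition 2 gives a stronger form, with no condition on the maximum degree or on $|B|$. Below, $A$ is the adjacency matrix and $J$ is the all-ones matrix.

**Corollary 5.** *Let $G$ have no isolated vertices and satisfy $\|A-\frac dnJ\|\le\alpha d$, where $\alpha>0$ and $\alpha d\ge1$. Let $B$ be an independent set such that every vertex has at most one neighbour in $B$. If $\alpha\le1/180$ and every vertex outside $B$ has degree at least $1200\alpha d$, then $G$ is globally synchronizing.*

*Proof.* For $x,y\in[-1,1]^V$ we have $|x^{\mathsf T}Ay-dn\bar x\bar y|\le\alpha dn$. In particular, $\big|2|E|-dn\big|\le\alpha dn$. So the left side of (3) is at most $2\alpha/(1-\alpha)$, and $G$ is $3\alpha$-uniform.

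Suppose that $T$ is a cluster with $|T|\le27\alpha n$. Since $T$ spans an edge, $U=T\setminus B$ is nonempty. Moreover,
$$\mathbf 1_U^{\mathsf T}A\mathbf 1_U\le d|U|^2/n+\alpha d|U|\le28\alpha d|U|.$$
So some $v\in U$ has at most $28\alpha d+1<d_v/40$ neighbours in $T$, a contradiction. Now apply Proposition 2 with $\varepsilon=3\alpha$, and then Fact A. ∎

The theorem in [6] assumes everything in the first two sentences of Corollary 5. It also assumes that degrees outside $B$ are at least $2(\eta+\alpha)d$ for some $\eta\in(0,1)$, and that
$$\Delta-4\eta d\ge8,\qquad (1+\delta)^k\ge\frac{8(1+\delta)(\Delta+1)}{\delta^2}.$$
Here $\Delta$ is the maximum degree of $G-B$, $\delta=\eta d/(\Delta-2\eta d)$ and $k=\eta/(40\alpha)$. (The first condition is written in [6] as $8/(\Delta-4\eta d)\le1$, and the proof there takes the denominator to be positive.)

The first condition gives $0<\delta<\frac12$ and $\Delta\ge160k+8$. The second then gives $(3/2)^k\ge48(160k+9)$, which forces $k>20$. Thus $\eta>800\alpha$, and both numerical hypotheses of Corollary 5 hold.

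### Times before connectivity

Lemma 4 holds with $p_0=c(\log n)/n$ for any fixed $c>\frac12$: replace the base $10$ by a constant $K>1$ with $c(1-1/K)>\frac12$. Lemma 3 holds with $\frac14$ in place of $\frac13$. So for any fixed $\gamma>0$, whp, for all $m\ge(\frac14+\gamma)n\log n$, every stable state of $G(n,m)$ is constant on the non-isolated vertices. This matches the range available from [9] and [5].

We have not optimized any constants, and the argument needs $n$ to be very large. Spectral methods remain the better tool for explicit numerical bounds.

## References

1. P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz and A. Townsend, *Expander graphs are globally synchronizing*, Adv. Math. 488 (2026), 110773. arXiv:2210.12788.
2. B. Geshkovski, C. Letrouit, Y. Polyanskiy and P. Rigollet, *A mathematical perspective on Transformers*, arXiv:2312.10794.
3. T. P. Hayes, *A simple condition implying rapid mixing of single-site dynamics on spin systems*, Proc. 47th IEEE FOCS (2006), 39–46.
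4. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
5. C. Hoffman, M. Kahle and E. Paquette, *Spectral gaps of random graphs and applications*, Int. Math. Res. Not. (2021), 8353–8404. arXiv:1201.0425.
6. V. Jain, C. Mizgerd and M. Sawhney, *The random graph process is globally synchronizing*, Bull. Lond. Math. Soc. 58 (2026), e70226.
7. M. Kassabov, S. H. Strogatz and A. Townsend, *A global synchronization theorem for oscillators on a random graph*, Chaos 32 (2022), 093119.
8. S. Ling, R. Xu and A. S. Bandeira, *On the landscape of synchronization networks: a perspective from nonconvex optimization*, SIAM J. Optim. 29 (2019), 1879–1907.
9. A. D. McRae, *Benign landscapes for synchronization on spheres via normalized Laplacian matrices*, arXiv:2503.18801.
10. S. Morris, *Contagion*, Rev. Econom. Stud. 67 (2000), 57–78.
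11. F. Rakoto Endor and I. Waldspurger, *Benign landscape for Burer–Monteiro factorizations of MaxCut-type semidefinite programs*, arXiv:2411.03103.
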